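\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\An}{\mathfrak{A}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\Nl}{\mathfrak{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

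\begin{document}
\title{Quantum observables for AKSZ sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mnev associated a classical pre-observable of an AKSZ sigma model on $\Sigma$ to a Hamiltonian $Q$-bundle over the target and a submanifold $\gamma\subset\Sigma$. We quantize the ambient and the auxiliary fields together and determine the anomaly to all orders of perturbation theory, for $\gamma$ of any positive dimension and any codimension. Its only geometric coefficients are the Euler or top Pontryagin forms of the tangent and normal bundles of $\gamma$. We deduce that all Hamiltonian $Q$-bundles can be quantized on $\gamma$ if and only if these two forms are exact, and we prove isotopy invariance of the expectation values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extended observable of a topological field theory gives invariants of embeddings provided that its gauge invariance survives quantization. For the AKSZ sigma models \cite{AKSZ}, a large supply of candidates was found by Mnev \cite{Mn}. Let $\Sigma$ be a closed oriented $n$-manifold and let $\ii:\gamma\hookrightarrow\Sigma$ be a closed oriented submanifold of dimension $m$ and codimension $c$, with normal bundle $\nu$. The target of the sigma model has a Poisson bracket $\{,\}$ and a Hamiltonian $\Theta$. A Hamiltonian $Q$-bundle over it has a symplectic fiber, with bracket $\{,\}'$, and a second Hamiltonian $\Theta'$ on the total space, subject to
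\be \half\{\Theta,\Theta\}=0,\qquad \{\Theta,\Theta'\}+\half\{\Theta',\Theta'\}'=0. \label{classical}\ee
The central result of \cite{Mn}, Proposition 4 there, turns these data into an action $S_\gamma$ for auxiliary fields on $\gamma$ which is a \emph{classical pre-observable}: $Q_\Sigma S_\gamma+\half\{S_\gamma,S_\gamma\}'=0$.

Three quantum questions are left open in \cite{Mn}. First, the auxiliary fields are integrated out rigorously only when the fiber is a point, when $\gamma$ is a curve and a quantization of the fiber is given, or when the integral is Gaussian. In general the hidden boundary strata of configuration spaces stand in the way. Second, the ambient fields remain classical, and the ambient bracket $\{S_\gamma,S_\gamma\}$, which contains the square of a delta function, is set to zero by hand \cite[Remark 7]{Mn}. Third, isotopy invariance of expectation values is argued only formally.

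We settle these questions in perturbation theory, for arbitrary $\Theta,\Theta'$ and for all
$$1\le m\le n,\qquad n\ge2.$$
For an oriented Euclidean vector bundle $E$ of rank $r$ with a connection, put
\be \kappa(E)=\begin{cases} e(E), \text{ the Euler form}, & r \text{ even},\\ p_{(r-1)/2}(E), \text{ the top Pontryagin form}, & r\text{ odd}.\end{cases}\label{kappa}\ee
In particular $\kappa(E)=1$ if $r\le 1$. The results are the following.
\begin{itemize}
\item The failure of the quantum master equation for the coupled system is an explicit expression on the target, with coefficients polynomial in $\kappa(T\gamma)$ and $\kappa(\nu)$ (theorem \ref{thm: anomaly}). For instance, if $m$ and $c$ are even, the second equation in (\ref{classical}) acquires the terms
$$\half\, e(\nu)\{\Theta',\Theta'\}+\hbar\, e(T\gamma)\,\big(\Delta'\Theta'+e(\nu)\Delta\Theta'\big),$$
and no others. Here $\Delta,\Delta'$ are the BV Laplacians of the base and the fiber. So the square of the delta function is replaced by the normal Euler form. In odd codimension one gets an equation of Hamilton--Jacobi type instead.
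\item Every Hamiltonian $Q$-bundle can be quantized on $\gamma$ \emph{if and only if}
$$[\kappa(T\gamma)]=[\kappa(\nu)]=0\quad\text{in } H^\bullet(\gamma;\RR)$$
(theorem \ref{thm: criterion}). For each embedding violating this condition we give a polynomial example which no counterterm of AKSZ form can repair.
\item Expectation values, understood as effective actions on zero-modes, are invariant under isotopy up to canonical transformations (theorem \ref{thm: isotopy}).
\end{itemize}

Mnev's construction was extended to formal global actions with split targets by Moshayedi \cite{Mo}; for quantum Wilson lines in Chern--Simons theory see \cite{CFG}. The hidden strata attached to a submanifold were analyzed for knots by Bott and Taubes \cite{BT}, and for graphs with at most one loop in \cite{CR,SW}. Yoshioka \cite{Yo} cancels their contributions by iterated integrals, without evaluating them, for long embeddings modulo immersions. The flat local model $\RR^m\subset\RR^n$ is known to be formal in codimension at least two and non-formal in codimension one, see \cite{TW,Wi}. The star graphs responsible for non-formality reappear in our formula (\ref{HJ}).

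Two ideas that we use come from elsewhere. In the absence of a submanifold, Khoroshkin and Willwacher \cite{KW} computed the $SO(n)$-equivariant graph weights up to gauge equivalence, lowering the dimension two at a time. Our formula (\ref{bulk anomaly}) for the ambient anomaly is a field-theoretic form of their answer; our concern is the anomaly on $\gamma$. The second idea is the vanishing of loop corrections in flat space with two topological directions, seen in Schwinger parameters \cite{GKW,BG,WW,BH}. It is noted in \cite{BG} that this also applies to flat defects. Our lemma \ref{lem: Gauss} is an equivariant version of that vanishing.

\subsection{Logic of the construction}
\begin{enumerate}[(i)]
\item Define the coupled path integral by configuration space integrals. By Stokes' theorem the anomaly is a sum of $SO(m)\times SO(c)$-equivariant integrals over collapsed configurations.
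\item Write each propagator as an integral of a Gaussian Thom form. Every coordinate 2-plane, tangent or normal to $\gamma$, can then be integrated out exactly. What remains is a computation with $m,c\in\{0,1\}$.
\item Study the resulting equation on the target. Its solvability depends only on the cohomology classes of its two coefficients.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec: reminder} fixes the classical data. Sections \ref{sec: Feynman} and \ref{sec: anomaly} carry out step (i), section \ref{sec: evaluation} step (ii), and section \ref{sec: observables} step (iii). Section \ref{sec: examples} contains examples, including those needed for the ``only if'' part of theorem \ref{thm: criterion}.

\section*{Terminology, notations}
\textbf{Terminology.} Fields, vertices and edges belonging to $\Sigma$ are called \emph{ambient}. Those belonging to $\gamma$ are called \emph{auxiliary} and are usually marked by a prime. An ambient edge may end at vertices of both kinds. If both its ends are auxiliary, it is a \emph{chord}.

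\textbf{Conventions.} Signs follow the Koszul rule for the total degree. Fiber integration satisfies $\int_C\alpha\,\pi^*\beta=(\int_C\alpha)\beta$, and boundaries are oriented with the outward normal first. With $\eps$ an odd parameter of degree $-1$, Stokes' theorem reads
\be \eps d\int_C\omega=\int_C\eps\, d\omega+\int_{\dd C}\eps\,\omega. \label{Stokes}\ee

\textbf{Notations.} We use two formal parameters: $\hbar$ counts loops and $\la$ counts edges. Thus the path integral has weight $e^{S/\hbar}$, and the kinetic term of $S$ carries the factor $\la^{-1}$. Up to the sign of the kinetic term, the normalization of \cite{Mn} is $\la=1$, $\hbar=-i$.

\section{AKSZ reminder}\label{sec: reminder}

\subsection{Target data}
Let $V$ and $W$ be finite-dimensional graded symplectic vector spaces of degrees $n-1$ and $m-1$, with coordinates $x^a$ and $y^a$. We write $\OO(\cdot)$ for formal power series. On a tensor product $F_1\cdots F_r$ of functions, let $\Pi_{ij}$ be the constant Poisson bivector of $V$, differentiating the $i$-th and the $j$-th factor. It has degree $1-n$ and $\Pi_{ji}=(-1)^n\Pi_{ij}$. With $\mu$ the multiplication of the factors,
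$$\{F,G\}=(-1)^{(n-1)|F|}\mu\,\Pi_{12}(F_1G_2),\qquad \Delta=\half\Pi_{11}.$$
Note that $\Delta=0$ for odd $n$. The objects $\Pi'$, $\{,\}'$, $\Delta'$ are defined in the same way from $W$ and $m$.

\begin{definition}
A \emph{Hamiltonian $Q$-bundle} is a pair $\Theta\in\OO(V)$, $\Theta'\in\OO(V\oplus W)$, of degrees $n$ and $m$, satisfying (\ref{classical}). Its base is \emph{unimodular} if $\Delta\Theta=0$.
\end{definition}

\begin{rem}\label{rem: curved}
This is the notion of \cite[section 3]{Mn}, written in a formal Darboux chart at an arbitrary point of the target. One can also let the point and the chart vary. The constructions and proofs below apply unchanged with coefficients in a commutative dg algebra $(\mathcal R,\delta)$, if $\delta\Theta$ and $\delta\Theta'$ are added to the left-hand sides of (\ref{classical}) and $d$ is replaced by $d+\la\delta$. For a family of charts parametrized by a manifold $P$, such as the symplectic frame bundle of the target, one takes $\mathcal R=\Omega^\bullet(P)$ and adds to $\Theta,\Theta'$ the Hamiltonians of the Grothendieck connection, cf.\ \cite{BCM,Mo}.
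\end{rem}

\subsection{Fields and interactions}
The space of fields is
$$\FF=\Omega^\bullet(\Sigma)\otimes V\ \oplus\ \Omega^\bullet(\gamma)\otimes W,$$
with superfields $X,Y$ and free differential $Q_0X=-dX$, $Q_0Y=-dY$. We allow the embedding $\ii$ and all other choices to depend smoothly on a point of a manifold $B$. A \emph{functional} is a formal power series in $\la$, $\hbar$ and the fields whose coefficients are continuous multilinear maps $\FF^r\to\Omega^\bullet(B)$.

To leave room for counterterms, we call an \emph{interaction} any pair $\bPhi=(\Phi,\Phi')$,
$$\Phi\in\Omega^\bullet(B\times\Sigma)\hat\otimes\OO(V)[[\la,\hbar]],\qquad \Phi'\in\Omega^\bullet(B\times\gamma)\hat\otimes\OO(V\oplus W)[[\la,\hbar]],$$
of total degrees $n$ and $m$. It stands for the term $\int_\Sigma\Phi(X)+\int_\gamma\Phi'(\ii^*X,Y)$ of the action. Mnev's action corresponds to $\bPhi=(\Theta,\Theta')$. We omit $\ii^*$ from most formulae.

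\section{Feynman rules for the coupled system}\label{sec: Feynman}

\subsection{Angular forms}
Let $U_r$ be the Mathai--Quillen Thom form of $\RR^r$ \cite{MQ}. It is a closed $SO(r)$-equivariant form in the Cartan model, equal to $e^{-|z|^2}$ times a polynomial form. Its integral is $1$, its restriction to the origin is the Euler polynomial $e$ (zero for odd $r$), and it is multiplicative for orthogonal sums. In low ranks,
\be U_0=1,\qquad U_1=\pi^{-1/2}e^{-z^2}dz,\qquad U_2(a,b;u)=e^{-a^2-b^2}\big(u+\pi^{-1}da\,db\big). \label{Thom}\ee
Write $r=r_0+2j$ with $r_0\in\{0,1\}$. On the standard Cartan subalgebra of $\so(r)$, with Chern roots $u_1,\dots,u_j$, we have $U_r=U_{r_0}\prod_iU_2(\,\cdot\,;u_i)$. The invariant polynomial defining (\ref{kappa}) is $u_1\cdots u_j$ for even $r$, and the square of this product for odd $r$.

The angular form is the fiber integral
\be \phi_r(z)=\int_{s\in(0,\infty)}U_r(sz),\qquad z\neq0. \label{angular}\ee
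It is pulled back from $S^{r-1}$ and satisfies
$$\int_{S^{r-1}}\phi_r=1,\qquad \phi_r(-z)=(-1)^r\phi_r(z),\qquad d\phi_r=-e,$$
where $d$ is the equivariant differential. For example $\phi_1=\half\,\mathrm{sgn}$.

Fix a metric and a metric connection on $T\Sigma$ over $B\times\Sigma$. We require the connection to be \emph{adapted}: its pull-back to $B\times\gamma$ preserves the splitting $T\gamma\oplus\nu$. Such connections exist by a partition of unity. The Chern--Weil map turns $\phi_n$ and $\phi_m$ into forms $\phi_\Sigma$ and $\phi_\gamma$ on the sphere bundles of $T\Sigma$ and $T\gamma$.

\subsection{Propagators}
Let $C_2(\Sigma)$ be the real blow-up of $\Sigma\times\Sigma$ along the diagonal. The direction from the first point to the second identifies its boundary with the sphere bundle of $T\Sigma$. As in \cite{BC,CW}, a \emph{propagator} is a form $\eta\in\Omega^{n-1}(B\times C_2(\Sigma))$ with
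$$\eta_{21}=(-1)^n\eta_{12},\qquad d\eta=-K,\qquad \eta|_{\dd}=\phi_\Sigma+\rho,$$
where $K$ is a smooth form on $B\times\Sigma\times\Sigma$ and $\rho$ is a form on $B\times\Sigma$. Restriction to the boundary gives
\be d\rho=e(T\Sigma)-K|_{\mathrm{diagonal}}. \label{rho}\ee
We define $\eta',K',\rho'$ on $\gamma$ in the same way.

Fix a space $\HH_\Sigma$ of closed forms mapping isomorphically onto $H^\bullet(\Sigma)$, and likewise $\HH_\gamma$. We call $\eta$ \emph{normalized} if $K$ is the element of $\HH_\Sigma\otimes\HH_\Sigma$ representing the Thom class of the diagonal, and $\int_{C_2(\Sigma)}\eta\,\chi=0$ for all $\chi\in\HH_\Sigma\otimes\HH_\Sigma$ of degree $n+1$.

\begin{lem}\label{lem: propagator}
Normalized propagators exist. For $B=[0,1]$ they can be prescribed at the endpoints.
\end{lem}

\begin{proof}
Extend $\phi_\Sigma$ to a symmetric tubular neighborhood of the diagonal and multiply by a cutoff function. This gives a propagator whose $K$ represents the Thom class. Adding a smooth form of the right symmetry moves $K$ into $\HH_\Sigma\otimes\HH_\Sigma$. By (\ref{Stokes}) the functions $\int\eta\chi$ on $B$ are locally constant, since $K\chi$ and $\chi|_{\mathrm{diagonal}}$ vanish for degree reasons. By Poincar\'e duality they can be removed by subtracting an element of $\HH_\Sigma\otimes\HH_\Sigma$.

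At an endpoint $t=i$ of $[0,1]$, the prescribed propagator differs from the one just constructed by a closed form whose boundary value is pulled back from $\Sigma$. Forms with such boundary values compute $H^\bullet(\Sigma\times\Sigma)$, by excision and the five lemma. By normalization the difference has zero class. So it equals $d\zeta_i$ in this complex, with $\zeta_i$ of the same symmetry. Add $d((1-t)\zeta_0+t\zeta_1)$.
\end{proof}

\subsection{The effective action}
Let $C_{k,l}\to B$ be the compactified configuration space of $k$ points of $\Sigma$ and $l$ points of $\gamma$, all distinct in $\Sigma$. It is obtained from $\Sigma^k\times\gamma^l$ by blowing up all diagonals and carries the product orientation. Ambient points may lie on $\gamma$.

Let $N_{k,l}$ be the quotient of $(\RR^n)^k\times(\RR^m)^l$ by the translations $\RR^m$ if $l>0$, or $\RR^n$ if $l=0$. We orient it so that $N_{k,l}\times\{\text{translations}\}$ has the product orientation. Let $S_{k,l}$ be its sphere of rays, with the diagonals blown up.

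We use the following standard facts \cite{AS,BT,SW}. The fibers of $C_{k,l}$ are compact manifolds with corners, and the maps to $C_2(\Sigma)$ and $C_2(\gamma)$ are smooth. The faces of codimension one correspond to the collapse of a subset of at least two points. If the subset has $k_1$ ambient and $l_1$ auxiliary points, the face fibers over the configuration space in which the subset is replaced by one point; this point is auxiliary if $l_1>0$. The fiber is $S_{k_1,l_1}$, formed from the tangent spaces at that point. The faces of $S_{k,l}$ are described in the same way, by proper subsets.

On $C_{k,l}$ consider the even operator
$$P=\half\sum_{i,j}\eta_{ij}\Pi_{ij}+\half\sum_{i,j>k}\eta'_{ij}\Pi'_{ij},\qquad \eta_{ii}:=\rho_i,\quad \eta'_{ii}:=\rho'_i,$$
and set
\be Z(\bPhi)=\sum_{k,l\ge0}\frac{\hbar^{-k-l}}{k!\,l!}\int_{C_{k,l}}\Big(e^{\la\hbar P}\,\Phi_1\cdots\Phi_k\,\Phi'_{k+1}\cdots\Phi'_{k+l}\Big)(X,Y). \label{Z}\ee
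Each factor is evaluated on the superfields at its own point. The degree of a factor equals the dimension of the manifold on which its point moves. Hence the vertices can be reordered without signs, if the orientation is reordered with them.

Expanding the exponential gives a sum over graphs. We have $Z=e^{I/\hbar}$, where $I$ is the sum over connected graphs. A connected graph with $r$ edges and $g$ loops enters $I$ with the factor $\la^r\hbar^g$, so $I$ is a well-defined functional. Identities for $Z$ are proved in each degree of homogeneity in $\bPhi$; after division by $Z$ they become identities for $I$.

Let $\Delta_K$ be the second order operator on functionals given by contraction with the smooth kernel $K\Pi+K'\Pi'$. On the integrand of (\ref{Z}) it acts as $\half\sum_{i,j}(K_{ij}\Pi_{ij}+K'_{ij}\Pi'_{ij})$. Put
$$\DD=d_B+Q_0+\la\hbar\,\Delta_K.$$
The next definition is \cite[Definition 10]{Mn}, with the BV Laplacian regularized in the manner of Costello \cite{Co}.

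\begin{definition}
An interaction is a \emph{quantum pre-observable} if $\DD Z(\Phi,0)=0$ and $\DD Z(\Phi,\Phi')=0$.
\end{definition}

\section{The anomaly}\label{sec: anomaly}

On $S_{k,l}$ put
$$P^0=\sum_{i<j}\phi_n(z_j-z_i)\,\Pi_{ij}+\sum_{k<i<j}\phi_m(z_j-z_i)\,\Pi'_{ij}.$$
Define $\Bd'$ by
\be \eps\Bd'=-\sum_{l\ge1,\ k+l\ge2}\frac{\hbar^{1-k-l}}{k!\,l!}\int_{S_{k,l}}\eps\,\mu\Big(e^{\la\hbar P^0}\Phi_1\cdots\Phi_k\,\Phi'_{k+1}\cdots\Phi'_{k+l}\Big), \label{B}\ee
and define $\Bd$ by the same sum over $l=0$, $k\ge2$. These are sums over graphs $G$ without short loops. Each graph contributes a polydifferential operator times the \emph{weight}
\be w_G=\int_{S_{k,l}}\prod_{\text{edges } e}\phi(L_ez),\qquad L_ez=z_j-z_i\ \text{ for } e=(i,j). \label{weight}\ee
The weight is an invariant polynomial on $\so(m)\oplus\so(c)$, or on $\so(n)$ if $l=0$. It is evaluated on the curvature.

Disconnected graphs have weight zero. Indeed, translating one component along $\RR^m$ defines a non-zero constant vector field on $N_{k,l}$. Its contraction with the integrand vanishes, and so does that of the Euler field. If $\dim N_{k,l}\ge2$, this kills the component of degree $\dim N_{k,l}-1$. The remaining case is that of two unconnected points on a line, with weight $1-1=0$. Consequently $\Bd,\Bd'$ are power series in $\la,\hbar$, divisible by $\la$.

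Let $D=e(T\Sigma)\Delta+e(T\gamma)\Delta'$. The \emph{anomaly} of $\bPhi$ is the pair
\be \An=d\Phi+\la\hbar D\Phi+\Bd,\qquad \An'=d\Phi'+\la\hbar D\Phi'+\Bd'. \label{anomaly}\ee

\begin{prop}\label{prop: Stokes}
For every interaction and all propagators,
\be (1+\eps\DD)\,Z(\Phi,\Phi')=Z(\Phi+\eps\An,\ \Phi'+\eps\An'). \label{anomalous QME}\ee
Thus $\bPhi$ is a quantum pre-observable if $\An=\An'=0$. If $B$ is a point, the converse holds as well.
\end{prop}

\begin{proof}
Apply (\ref{Stokes}) to (\ref{Z}), with $d+Q_0$ in place of $d$. This differential annihilates functions of the superfields, so it acts only on $P$ and on the form coefficients of $\Phi,\Phi'$. By (\ref{rho}),
$$dP=-\half\sum_{i,j}\big(K_{ij}\Pi_{ij}+K'_{ij}\Pi'_{ij}\big)+\sum_iD_i.$$
So the interior term is $-\eps\la\hbar\Delta_KZ$ plus the variation of $Z$ under $\bPhi\mapsto\bPhi+\eps(d+\la\hbar D)\bPhi$.

Consider the face where a subset $A$ of type $(k_1,l_1)$ collapses, and list the vertices of $A$ first. The outward normal points towards the collapse. Hence the face is oriented as $-S_{k_1,l_1}$ times the reduced configuration space.

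On the face, the terms of $P$ with $i,j\in A$ equal $P^0+\half\sum_{i,j\in A}(\rho\,\Pi_{ij}+\rho'\,\Pi'_{ij})$. Here $P^0$ stands for its Chern--Weil image, and we use that the connection is adapted. Now multiply the factors in $A$. By the Leibniz rule, the second sum becomes the short loop at the merged vertex, and the terms of $P$ with one index in $A$ become the edges at that vertex. The Chern--Weil map commutes with fiber integration. Therefore the face contributes the integral in (\ref{Z}) over the reduced configuration space, with the first vertex replaced by the $(k_1,l_1)$ term of $\eps\Bd$ or $\eps\Bd'$. There are $\binom{k}{k_1}\binom{l}{l_1}$ subsets of this type, which matches the factorials. The boundary terms thus add up to the variation of $Z$ under $\bPhi\mapsto\bPhi+\eps(\Bd,\Bd')$. This proves (\ref{anomalous QME}).

Let $B$ be a point and suppose that $\DD Z(\Phi,0)=0$ but $\An\ne0$. Let $a$ be the lowest non-zero coefficient of $\An$ in $\la$. Then (\ref{anomalous QME}) gives $\int_\Sigma a(X)=0$. The constant term of $a$ is an $(n+1)$-form, hence zero. A Taylor coefficient of positive order, evaluated on one arbitrary field and otherwise on constant fields, pairs a coefficient of $a$ with an arbitrary form. So $a=0$, a contradiction. Once $\An=0$, the same argument on $\gamma$ gives $\An'=0$.
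\end{proof}

Write $(\An,\An')=d\bPhi+\Nl(\bPhi)$, and denote by $F[\eps\Psi]$ the variation of an expression $F$ under $\bPhi\mapsto\bPhi+\eps\Psi$. The anomaly satisfies the Wess--Zumino consistency condition in the following form.

\begin{prop}\label{prop: WZ}
We have $\Nl[\eps\Nl]=0$, as an identity with coefficients in invariant polynomials. Consequently
\be \eps\, d(\An,\An')=\Nl[\eps(\An,\An')]. \label{Bianchi}\ee
\end{prop}

\begin{proof}
Write (\ref{B}) with a second odd parameter $\eps'$. Apply (\ref{Stokes}) to it with the equivariant differential, treating the coefficients of $\bPhi$ as constants. The left-hand side vanishes, because invariant polynomials are closed. Since $\mu\circ dP^0=-D\mu+\mu\sum_iD_i$, the interior term is
$$-\la\hbar\,\eps D(\eps'\Bd')+\eps'\Bd'[\la\hbar\,\eps D\bPhi].$$
A face of $S_{k,l}$ is oriented as $(-1)^{\dim S_{k_1,l_1}}S_{k_1,l_1}$ times the reduced sphere. The sign is absorbed by moving $\eps'$ past $\eps$ and past the inner integral, leaving the minus sign of (\ref{B}). As in the previous proof, the faces then add up to $\eps'\Bd'[\eps(\Bd,\Bd')]$.

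Since $\eps D\eps'=-\eps'D\eps$, we obtain $\la\hbar D(\eps\Bd')+\Bd'[\eps\Nl]=0$. Together with $D^2=0$, this is the second component of $\Nl[\eps\Nl]=0$. The first component is proved in the same way. Finally, the coefficients of $\Nl$ are closed, so $\eps d\Nl=\Nl[\eps d\bPhi]$, and (\ref{Bianchi}) follows.
\end{proof}

\section{Evaluation of the anomaly}\label{sec: evaluation}

\subsection{Integrating out a plane}

\begin{lem}\label{lem: Gauss}
Let $\ell_1,\dots,\ell_r$ be linear forms spanning $(\RR^j)^*$. Then, as differential forms in the variables $s\in\RR_{>0}^r$,
$$\int_{(a,b)\in(\RR^2)^j}\ \prod_{e=1}^rU_2\big(s_e\ell_e(a),\,s_e\ell_e(b);\,u\big)=u^{r-j}.$$
In particular, all components of positive degree in $ds$ vanish.
\end{lem}

\begin{proof}
Both sides are polynomial in $u$, so assume $u\neq0$. By (\ref{Thom}),
$$U_2=u\exp\Big(-a^2-b^2+\frac{d(a\,db-b\,da)}{2\pi u}\Big).$$
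The substitution $(a,b)\mapsto(sa,sb)$ multiplies $a\,db-b\,da$ by $s^2$, even for variable $s$. With the positive definite matrix $L=\sum_es_e^2\,\ell_e^T\ell_e$, the integrand is therefore
$$u^r\exp\Big(-a^TLa-b^TLb+\frac{d(a^TL\,db-b^TL\,da)}{2\pi u}\Big).$$
Put $A=L^{-1}dL$, $\alpha=da+\half Aa$, $\beta=db+\half Ab$ and $M=A^2/4\pi u$. Expanding, we find
$$2\alpha^TL\beta=d(a^TL\,db-b^TL\,da)+\half\,a^TLA^2b.$$
Hence the integrand equals
$$u^r\exp\Big(\frac{\alpha^TL\beta}{\pi u}\Big)\exp\big(-a^TLa-b^TLb-a^TLMb\big).$$
The part of the first exponential of top degree in $da,db$ is $(\pi u)^{-j}\det L\,\prod_ida_i\,db_i$.

The matrix $LM$ is antisymmetric, with even nilpotent entries. Integrating the second exponential over $a$ and then over $b$ gives
$$\pi^j(\det L)^{-1}\det(1+\tfrac14M^2)^{-1/2}.$$
Since $A$ is a matrix of 1-forms, cyclicity of the trace gives $\mathrm{tr}\,A^{2i}=0$ for $i\ge1$. So the last determinant is $1$, and the product of all factors is $u^{r-j}$.
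\end{proof}

\subsection{Reduction of dimension}
Let $m_0,c_0\in\{0,1\}$ be the parities of $m,c$, and put $n_0=m_0+c_0$. Let $u$ and $v$ be the products of the Chern roots of $\so(m)$ and of $\so(c)$; an empty product is $1$. Thus $\kappa(T\gamma)$ is $u$ for even $m$ and $u^2$ for odd $m$. Similarly $\kappa(\nu)$ is $v$ or $v^2$.

\begin{prop}\label{prop: reduction}
Let $G$ be a connected graph with $k$ ambient vertices, $l\ge1$ auxiliary vertices, $E$ ambient edges and $E'$ auxiliary edges, where $k+l\ge2$. Then
\be w_G=u^{E+E'-k-l+1}\;v^{E-k}\;w_G^0, \label{reduction}\ee
where the number $w^0_G$ depends on $m,c$ only through $m_0,c_0$. It vanishes unless
\be (n_0-1)E+(m_0-1)E'=n_0k+m_0(l-1)-1. \label{degree}\ee
Let $N^0$ be the space $N_{k,l}$ for the pair $\RR^{m_0}\subset\RR^{n_0}$. If no $L_e$ vanishes identically on $N^0$, then $w_G^0$ is the weight (\ref{weight}) for this pair, at zero curvature.
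\end{prop}

\begin{proof}
An invariant polynomial is determined by its restriction to the Cartan subalgebra, so we fix an element of the latter. Put $r=E+E'$ and $N=N_{k,l}$. By (\ref{angular}),
$$w_G=\pm\int_{\RR_{>0}^r\times S_{k,l}}\prod_eU(s_eL_ez).$$
In the variables $s_e|L_ez|$, the integrand is a smooth form on $[0,\infty)^r\times S_{k,l}$ with Gaussian decay. Hence the integral converges absolutely.

The integrand is pulled back from the quotient of $\RR^r_{>0}\times N$ by $(s,z)\sim(s/t,tz)$. So we may replace the slice $|z|=1$ by the slice $\sum_e s_e=1$. By Fubini's theorem,
\be w_G=\pm\int_{\sum s_e=1}\ \int_{z\in N}\ \prod_eU(s_eL_ez). \label{Schwinger}\ee
The sign depends on $m,c$ only through their parities.

Split $\RR^m$ and $\RR^c$ into $\RR^{m_0}$, $\RR^{c_0}$ and coordinate 2-planes. Both $N$ and the integrand factor accordingly. No signs arise, since the planes and the forms $U_2$ are even.

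A plane in $\RR^m$ with Chern root $u_i$ gives an integral over $(\RR^2)^{k+l-1}$ of $E+E'$ factors. The linear forms involved span, because $G$ is connected. By lemma \ref{lem: Gauss} the integral is $u_i^{E+E'-k-l+1}$.

A plane in $\RR^c$ with Chern root $v_i$ gives an integral over $(\RR^2)^k$ of $E$ factors. The linear forms span again, because every ambient vertex is joined to an auxiliary one by a path of ambient edges. The integral is $v_i^{E-k}$.

What remains is (\ref{Schwinger}) for $\RR^{m_0}\subset\RR^{n_0}$, and we call it $w^0_G$. Its integrand has degree $n_0E+m_0E'$ and its domain has dimension $r-1+n_0k+m_0(l-1)$. This gives (\ref{degree}). If all $L_e$ are non-zero on $N^0$, the derivation of (\ref{Schwinger}) applies to $N^0$ as well, which gives the last statement.
\end{proof}

\subsection{The formula}
For an even constant bivector $\Lambda$, let $[\,,]_\Lambda$ be the graded commutator for the Moyal product $F\star G=\mu\,e^{\la\hbar\Lambda_{12}/2}(F_1G_2)$. For odd $c$, put $\dot x^a=-\{\Phi',x^a\}$, which has the parity of $x^a$, and
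\be H=\frac1v\Big(\Phi\big(x+\half\la v\dot x\big)-\Phi\big(x-\half\la v\dot x\big)\Big)=\la\{\Phi,\Phi'\}+O(\la^3v^2). \label{HJ}\ee
The formulae below are to be expanded in $\la$. The coefficients are then polynomials in $\hbar$, $\kappa(T\gamma)$ and $\kappa(\nu)$.

\begin{thm}\label{thm: anomaly}
To all orders, the anomaly $\An'$ in (\ref{anomalous QME}) is as follows.
\begin{enumerate}[(a)]
\item If $m$ and $c$ are even,
$$\An'=d\Phi'+\la\Big(\{\Phi,\Phi'\}+\half\{\Phi',\Phi'\}'+\half v\{\Phi',\Phi'\}+\hbar u\,\Delta'\Phi'+\hbar uv\,\Delta\Phi'\Big).$$
\item If $m$ is odd and $c$ is even,
$$\An'=d\Phi'+\frac{1}{\hbar uv}[\Phi,\Phi']_{uv\Pi}+\frac1{2\hbar u}[\Phi',\Phi']_{uv\Pi+u\Pi'}.$$
\item If $m$ is even and $c$ is odd,
$$\An'=d\Phi'+\la\Big(\half\{\Phi',\Phi'\}'+\hbar u\,\Delta'\Phi'\Big)+\frac1v\,e^{-\Phi'/\hbar u}\big[\Phi,e^{\Phi'/\hbar u}\big]_{uv\Pi}.$$
Modulo $u$, the last term equals $H$.
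\item If $m$ and $c$ are odd, $\An'-d\Phi'$ is obtained from the sum (\ref{B}) for a line in the flat plane by the substitution
\be \hbar\mapsto\hbar u,\qquad \Pi\mapsto v\Pi,\qquad \Phi\mapsto\Phi/v. \label{substitution}\ee
In particular,
\begin{align*}
\An'&=d\Phi'+\half\la\{\Phi',\Phi'\}'+H &&\text{modulo } u^2,\\
\An'&=d\Phi'+\la\{\Phi,\Phi'\}+\frac1{2\hbar u}[\Phi',\Phi']_{u\Pi'} &&\text{modulo } v^2.
\end{align*}
The second formula is exact if $\Phi=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{reduction}), $\Bd'$ is obtained by the substitution (\ref{substitution}) from the sum $\Bd^0$ formed with the weights $w_G^0$. So it suffices to compute $\Bd^0$. The term $\la\hbar D\Phi'$ accounts for the Laplacians in the statement, since $e(T\Sigma)|_\gamma$ is $uv$ in case (a) and zero otherwise.

Moving $\eps$ out of the integral in (\ref{B}) replaces the minus sign by $(-1)^{\dim N_{k,l}}$. For two vertices, $z_1-z_2$ is an oriented coordinate on $N_{k,l}$. Thus a single edge other than a chord has coefficient $+1$. Next, $\phi_n|_{\RR^m}=\phi_m\cdot e(\nu)$. So a single chord has coefficient $v$ for even $c$, and all graphs with chords vanish for odd $c$.

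(a) Condition (\ref{degree}) says $E+E'=1$. The three graphs with one edge give the three brackets.

(b) Condition (\ref{degree}) says $k+l=2$. The reduced sphere consists of two points, at which every edge has the value $\half$ and $-\half$ respectively. The sum over graphs is therefore $\mu(e^{\la\hbar\Lambda/2}-e^{-\la\hbar\Lambda/2})$ with $\Lambda=\Pi+\Pi'$, which is the Moyal commutator. Hence $\Bd^0=\hbar^{-1}[\Phi,\Phi']_\Pi+(2\hbar)^{-1}[\Phi',\Phi']_{\Pi+\Pi'}$.

(c) Condition (\ref{degree}) says $k+E'=1$. If $k=0$, the graph is a single auxiliary edge and gives $\half\la\{\Phi',\Phi'\}'$. If $k=1$, all edges start at the ambient vertex. The reduced sphere again has two points, and every edge has the value $\pm\half$. If isolated auxiliary vertices were allowed, the sum with these values would be $[\Phi,e^{\Phi'/\hbar}]_\Pi$. Discarding them multiplies it by $e^{-\Phi'/\hbar}$. Modulo $u$ only the trees remain. These are the stars with $l$ simple edges, and they give
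\be \sum_{l\ge1}\frac{\la^lv^{l-1}}{l!}\Big(\big(\half\big)^l-\big(-\half\big)^l\Big)(\dot x\cdot\dd_x)^l\Phi=H, \label{stars}\ee
where the derivatives act on $\Phi$ only.

(d) The first statement is proposition \ref{prop: reduction}. Taking $m,c\ge3$, Weyl invariance of (\ref{reduction}) shows that only even powers of $u$ and $v$ occur. Condition (\ref{degree}) says $E=2k+l-2$, so the exponents of $u$ and $v$ are $k+E'-1$ and $k+l-2$.

The exponent of $v$ is zero for a single edge joining an ambient vertex to an auxiliary one, and for two auxiliary vertices joined by auxiliary edges. The latter graphs are summed as in (b). They are the only ones with $k=0$, since chords vanish. This gives the second formula.

The exponent of $u$ is zero for a single auxiliary edge and for the stars with $k=1$, $E=l$, $E'=0$. The integrand of a star is $\phi_{12}\cdots\phi_{1,l+1}\,(\dot x\cdot\dd_x)^l\Phi$, with $\phi_{1j}=d\arg(z_j-z_1)/2\pi$. Use translations and scaling to put the ambient point at $\pm i\in\mathbb C$. With the factor $(-1)^{\dim N^0}$ included, the sphere becomes two copies of $\RR^l$, with the orientations $\pm$. Each auxiliary point contributes $\int_{t\in\RR}d\arg(t\mp i)/2\pi=\pm\half$. So the stars add up to (\ref{stars}) again.
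\end{proof}

The ambient anomaly is the special case in which there is only one kind of vertex and edge. With $w=\kappa(T\Sigma)$ for even $n$ and $w^2=\kappa(T\Sigma)$ for odd $n$, it is
\be \An=\begin{cases} d\Phi+\la\big(\half\{\Phi,\Phi\}+\hbar w\,\Delta\Phi\big),& n\text{ even},\\[2pt] d\Phi+(2\hbar w)^{-1}[\Phi,\Phi]_{w\Pi},& n\text{ odd}.\end{cases} \label{bulk anomaly}\ee

\begin{rem}
Let $B$ be a point. In case (d), $u^2=0$ for degree reasons if $m\ge3$, and $v^2=0$ if $m=1$, $c\ge3$. So theorem \ref{thm: anomaly} gives the anomaly in closed form for every embedding except a curve on a surface. In that case the coefficients are planar integrals of Kontsevich type.
\end{rem}

\section{From Hamiltonian $Q$-bundles to quantum observables}\label{sec: observables}

\subsection{Transport of solutions}
By theorem \ref{thm: anomaly}, the identity $\Nl[\eps\Nl]=0$ along $\gamma$ is polynomial in $\kappa(T\gamma)$ and $\kappa(\nu)$. Those of the two which have positive degree are algebraically independent as invariant polynomials. Hence (\ref{Bianchi}) remains true on $B\times\gamma$ if they are replaced by arbitrary closed forms of the same degrees. Here $w$ is replaced by $uv$, or by $0$ in case (d).

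\begin{lem}\label{lem: transport}
Let $B=[0,1]$. Every solution of $\An=\An'=0$ at $t=0$ extends uniquely to a solution over $B$ with no $dt$-component. The extension is independent of $t$ modulo $\la$. The same holds for the equations on $B\times\gamma$ with arbitrary closed coefficient forms.
\end{lem}

\begin{proof}
Vanishing of the $dt$-component of the anomaly means $\dd_t\bPhi=-\iota_{\dd_t}\Nl(\bPhi)$. Since $\Nl$ is divisible by $\la$, this equation is solved uniquely by integrating order by order in $\la$. The $dt$-component of (\ref{Bianchi}) is then a homogeneous linear differential equation for the remaining part of the anomaly, with right-hand side divisible by $\la$. That part vanishes at $t=0$. By induction on the order in $\la$ it vanishes for all $t$.
\end{proof}

\subsection{The criterion}
Let $B$ be a point, and let $\mm$ be the ideal generated by $\la$, $\hbar$ and the forms of positive degree on $\gamma$.

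\begin{definition}
A Hamiltonian $Q$-bundle $(\Theta,\Theta')$ is \emph{quantizable on $\gamma$} if there is $\Phi'\equiv\Theta'$ modulo $\mm$ such that $\An'(\Theta,\Phi')=0$.
\end{definition}

If the base is unimodular, then $\An(\Theta)=0$ by (\ref{bulk anomaly}); for odd $n$ note that $w^2$ has degree $2n-2>n$. By proposition \ref{prop: Stokes}, quantizability then means exactly that counterterms on $\gamma$ turn Mnev's action into a quantum pre-observable. For a general base the same is true for any anomaly-free ambient interaction $\Phi$ restricting to $\Theta$ on $\gamma$.

\begin{thm}\label{thm: criterion}
For an embedding $\gamma\hookrightarrow\Sigma$ of closed oriented manifolds with $1\le m\le n$ and $n\ge2$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every Hamiltonian $Q$-bundle is quantizable on $\gamma$.
\item Every polynomial Hamiltonian $Q$-bundle with unimodular base is quantizable on $\gamma$.
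\item The classes of $\kappa(T\gamma)$ and $\kappa(\nu)$ vanish in $H^\bullet(\gamma;\RR)$.
\end{enumerate}
When (iii) holds, a choice of primitives gives a bijection between the solutions of $\An'(\Theta,\Phi')=0$ and those of the classical equation
\be d\Phi'+\la\big(\{\Theta,\Phi'\}+\half\{\Phi',\Phi'\}'\big)=0. \label{classical with forms}\ee
\end{thm}

\begin{proof}
Assume (iii). Then $m,c\ge2$, and $\kappa(T\gamma)=d\beta_1$, $\kappa(\nu)=d\beta_2$. On $[0,1]\times\gamma$ use the coefficient forms $d(t\beta_1)$ and $d(t\beta_2)$. The corresponding form $\kappa(T\Sigma)$ has degree at least $n>m+1$ and vanishes. So the constant $\Phi=\Theta$ solves the ambient equation there.

By theorem \ref{thm: anomaly}, the equation for $\Phi'$ at $t=0$ is (\ref{classical with forms}). At $t=1$ it is $\An'=0$. Lemma \ref{lem: transport}, applied in both directions, gives the bijection, and the bijection is the identity modulo $\la$. Since $\Theta'$ solves (\ref{classical with forms}), (i) follows.

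Clearly (i) implies (ii). That (ii) implies (iii) is proposition \ref{prop: obstructed} below.
\end{proof}

\subsection{Observables and expectation values}
Take normalized propagators, and let
$$\FF_\z=\HH_\Sigma\otimes V\ \oplus\ \HH_\gamma\otimes W$$
be the space of zero-modes. The vector field $Q_0$ vanishes on $\FF_\z$. The operator $\Delta_K$ differentiates only along $\FF_\z$, where it is the BV Laplacian $\Delta_\z$ of the Poincar\'e pairing. For a quantum pre-observable, the restriction $I_\z=I|_{\FF_\z}$ therefore satisfies
\be (d_B+\la\hbar\,\Delta_\z)\,e^{I_\z/\hbar}=0. \label{dQME}\ee
The function $e^{I_\z/\hbar}$ is the unnormalized expectation value, with the zero-modes left unintegrated. For $B=[0,1]$ write $I_\z=I_t+dt\,R_t$. Then (\ref{dQME}) contains the equation
\be \dd_t\,e^{I_t/\hbar}=\la\,\Delta_\z\big(R_t\,e^{I_t/\hbar}\big), \label{equivalence}\ee
with $R_t$ a power series in $\la$, $\hbar$ and the zero-modes. This is a canonical transformation, and we call $I_0$ and $I_1$ \emph{equivalent}.

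\begin{rem}
To get an observable of the ambient theory, restrict only $Y$ to zero-modes. Then integrate $Z(\Phi,\Phi')/Z(\Phi,0)$ over a Lagrangian subspace of $\HH_\gamma\otimes W$, as in \cite[Proposition 3]{Mn}. For the purely odd Lagrangian this is a Berezin integral, which is always defined and annihilates the image of the auxiliary Laplacian. The result $O_\gamma$ satisfies $\DD\big(O_\gamma Z(\Phi,0)\big)=0$, so it is a quantum observable. As in \cite{Mn}, it may have non-zero degree or vanish, which is why we keep $I_\z$.
\end{rem}

By a \emph{partial framing} of a vector bundle we mean a nowhere zero section if the rank is even, and two pointwise independent sections if the rank is odd. A connection is \emph{compatible} with it if these sections are parallel after orthonormalization.

\begin{thm}\label{thm: isotopy}
\begin{enumerate}[(i)]
\item Let $\ii_0,\ii_1$ be isotopic embeddings, each with arbitrary adapted connection and normalized propagators. Every quantum pre-observable for $\ii_0$ can be transported to one for $\ii_1$, equal to it modulo $\la$, so that the effective actions $I_\z$ are equivalent.
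\item Let $(\Theta,\Theta')$ be any Hamiltonian $Q$-bundle with unimodular base. Suppose that $T\gamma$ and $\nu$ are partially framed, and use compatible connections. If $m\ge5$ is odd, no framing of $T\gamma$ is needed. Then $(\Theta,\Theta')$ is a quantum pre-observable without counterterms. The equivalence class of $I_\z$ depends only on the isotopy class of the partially framed embedding.
\end{enumerate}
\end{thm}

\begin{proof}
Regard the isotopy as a family over $B=[0,1]$. Extend the metrics and the adapted connections from the endpoints by a partition of unity. Extend the propagators by lemma \ref{lem: propagator}.

For (i), the anomaly vanishes at $t=0$ by proposition \ref{prop: Stokes}. Lemma \ref{lem: transport} extends the interaction to an anomaly-free one over $B$. Proposition \ref{prop: Stokes} then gives (\ref{dQME}), and hence (\ref{equivalence}).

For (ii), choose the connection compatible with the framings over all of $B\times\gamma$. The curvature of a partially framed bundle then has a zero Chern root, so $\kappa(T\gamma)=\kappa(\nu)=0$. For odd $m\ge5$, the form $\kappa(T\gamma)$ vanishes anyway, as its degree exceeds $m+1$. By theorem \ref{thm: anomaly} and (\ref{classical}), $\An'(\Theta,\Theta')=0$ over $B$. The hypotheses force $m,c\ge2$. So either $n$ is even and $\Delta\Theta=0$, or $n\ge5$ is odd and $w^2$ has degree greater than $n+1$. In both cases $\An(\Theta)=0$ over $B$, and we conclude as in (i).
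\end{proof}

\section{Examples}\label{sec: examples}

\subsection{The codimension 2 observable in $BF$ theory}
Let $\g$ be a unimodular Lie algebra, $n\ge3$ and $m=n-2$. The Cattaneo--Rossi pre-observable \cite{CR}, \cite[section 7.5]{Mn} has $V=\g[1]\oplus\g^*[n-2]$ with coordinates $\psi,\xi$, and $W=\g\oplus\g^*[n-3]$ with coordinates $q,p$. Up to sign conventions,
$$\Theta=\half\langle\xi,[\psi,\psi]\rangle,\qquad \Theta'=\langle p,[\psi,q]\rangle+\langle\xi,q\rangle.$$
Unimodularity gives $\Delta\Theta=\Delta'\Theta'=0$, and clearly $\Delta\Theta'=0$. Also $\{\Theta',\Theta'\}=\pm2\langle p,[q,q]\rangle=0$, because $q$ is even. Both Hamiltonians are linear in $(\xi,p)$, so two vertices admit at most two contractions. Hence the Moyal commutators reduce to Poisson brackets.

By (\ref{bulk anomaly}) and theorem \ref{thm: anomaly}(a),(b), the anomaly vanishes identically. So (\ref{dQME}) holds to all orders for every family of codimension 2 embeddings of closed oriented manifolds, with no framings and no counterterms.

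\subsection{Surfaces in Chern--Simons theory}
Let $n=3$, $m=2$ and $V=\g[1]$, with $\g$ quadratic and $\Theta=\frac16(\psi,[\psi,\psi])$. Let $W=T^*[1]R$, where $\g$ acts on the vector space $R$ by formal vector fields $\varrho$. Take $\Phi'=\langle\psi,\varrho\rangle+\pi$, with $\pi$ an invariant bivector field. By theorem \ref{thm: anomaly}(c), the 0-form part of the anomaly is
$$\half\la\{\pi,\pi\}'\pm\tfrac14\la^3\,\Theta(\varrho).$$
Here $\Theta(\varrho)$ is the image of the Cartan trivector of $\g$ under the action. Up to normalization, the vanishing of this expression is the quasi-Poisson equation of \cite{AKM}. In particular, the two-dimensional torsion pre-observable of \cite[section 7.4]{Mn}, which has $\pi=0$, is anomalous as it stands whenever $\Theta(\varrho)\ne0$.

\subsection{Obstructed bundles}

\begin{prop}\label{prop: obstructed}
If $[\kappa(T\gamma)]\neq0$ or $[\kappa(\nu)]\neq0$, then some polynomial Hamiltonian $Q$-bundle with unimodular base is not quantizable on $\gamma$.
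\end{prop}

\begin{proof}
We list half of the Darboux coordinates and denote their conjugates by a star. In each case we assume that $\Phi'\equiv\Theta'$ modulo $\mm$ solves $\An'=0$, and derive a contradiction.

\smallskip
\textit{Case 1: $m=1$.} Let $V$ have coordinates $\psi^1,\dots,\psi^5$ of degree $1$. Let $W$ have coordinates $q,b$ of degrees $0,7$, and put $p=q^*$. Set
$$\Theta=0,\qquad \Theta'=bb^*\sum_i\psi^if_i,\qquad (f_1,\dots,f_5)=(q,\,p,\,q^2,\,qp,\,p^2).$$
Equation (\ref{classical}) holds because $(bb^*)^2=0$.

The 0-form part of $\An'=0$ says that $[\Phi',\Phi']_{\Pi'}=0$. Evaluate it at a point of $\gamma$ and at $\psi^*=0$. For degree reasons $\Phi'$ becomes $\sum_i\psi^i(bb^*F_i+G_i)$, where $F_i,G_i\in\RR[[q,p,\la,\hbar]]$ and $F_i\equiv f_i$ modulo $(\la,\hbar)$. The Moyal square of $bb^*$ is $\frac14\la^2\hbar^2$, so the equation splits into
\be [F_i,G_j]+[G_i,F_j]=0,\qquad [G_i,G_j]+\tfrac14\la^2\hbar^2[F_i,F_j]=0. \label{two equations}\ee

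We claim that the $G_i$ do not depend on $q,p$. Otherwise, take a monomial in $\la,\hbar$ of least degree whose coefficients $g_i$ in the $G_i$ are not all constant. The first equation gives $df_i\wedge dg_j+dg_i\wedge df_j=0$ in the $(q,p)$-plane. Define an endomorphism $J$ of 1-forms by $J\,dq=dg_1$ and $J\,dp=dg_2$. The relation with $(i,j)=(1,2)$ says that $\mathrm{tr}\,J=0$. The relations with $i=1,2$ then give $dg_j=J\,df_j$ for all $j$. Since $J\,df_3$, $J\,df_4$, $J\,df_5$ are closed,
$$dq\wedge J\,dq=0,\qquad dq\wedge J\,dp+dp\wedge J\,dq=0,\qquad dp\wedge J\,dp=0.$$
So $J$ is scalar, hence zero, and all $g_i$ are constant. This proves the claim.

The second equation in (\ref{two equations}) now gives $[F_1,F_2]=0$, contradicting $\{q,p\}'\ne0$.

\smallskip
\textit{Case 2: $m$ even, $c>0$, $[e(T\gamma)]\neq0$.} Let $V$ have a coordinate $\psi$ of degree $1$, and $W$ a coordinate $q$ of degree $m+1$. Set $\Theta=0$ and $\Theta'=\psi qq^*$.

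The coordinates of $V$ have positive degrees, so $\dd_q\Phi'$ vanishes at $q=q^*=0$. Hence so does $\{\Phi',\Phi'\}'$. If $c$ is even, then $|\psi^*|\ge m$, so $\Phi'$ at $q=q^*=0$ is affine in $\psi,\psi^*$. In that case $\{\Phi',\Phi'\}$ does not depend on $\psi$ there, and $uv=0$ for degree reasons.

For either parity of $c$, the coefficient of $\psi$ in $\An'=0$ is therefore
$$d\beta+\la\hbar f\,e(T\gamma)=0,$$
with $f$ a function equal to $\pm1$ modulo $(\la,\hbar)$. The coefficient of $\la\hbar$ shows that $e(T\gamma)$ is exact, a contradiction.

\smallskip
\textit{Preparation for the remaining cases.} We may now assume that $m\ge2$, that $[\kappa(\nu)]\ne0$, and that either $\kappa(T\gamma)$ is exact or $c=0$. The Hamiltonians $\Theta$ below depend only on Poisson commuting coordinates, so they solve the ambient equation for all coefficient forms. If $\kappa(T\gamma)$ is exact, lemma \ref{lem: transport} thus allows us to replace it by $0$. If $c=0$, we keep only the 0-form part of the equation, which removes both $\kappa(T\gamma)$ and $d$.

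In both examples $W$ has coordinates $y_a$, and $\Theta'|_{y^*=0}=\sum_as^ay_a$, where the $s^a$ are some of the coordinates of $V$. Put $F=\Phi'|_{y^*=0}$ and introduce new variables $\sigma_a$. By the formal implicit function theorem, the equations
$$\dd F/\dd y_a=0,\qquad \dd F/\dd s^a=\sigma_a$$
determine $s,y$ as power series in $\sigma$ and the other coordinates of $V$, with constant terms in $\mm$. Let $G=F-\sum_as^a\sigma_a$ be the Legendre transform, so that $s^a=\pm\dd G/\dd\sigma_a$.

Substitute these series and $y^*=0$ into $\An'$. By the chain rule, $d\Phi'$ becomes $dG$. The bracket $\{\Phi',\Phi'\}'$ becomes $0$, since each of its terms contains a factor $\dd\Phi'/\dd y_a$.

\smallskip
\textit{Case 3: $c$ even, $[e(\nu)]\ne0$.} Let $V$ have a coordinate $x$ of degree $0$. Set $\Theta=0$ and $\Theta'=xy_1+x^*y_2$, with the degrees of $y_1,y_2$ determined by $|\Theta'|=m$. The equation becomes
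$$dG\pm\la\,e(\nu)\,\sigma_1\sigma_2=0.$$
The coefficient of $\la\sigma_1\sigma_2$ shows that $e(\nu)$ is exact, a contradiction.

\smallskip
\textit{Case 4: $c$ odd, $[\kappa(\nu)]\neq0$.} Fix an even number $r>10n$. Let $V$ have coordinates $\xi_1,\xi_2$ of degrees $r$ and $n-2r$. Set
$$\Theta=\xi_1^2\xi_2,\qquad \Theta'=\xi_1^*y_1+\xi_2^*y_2+\xi_1y_3+y_3^*h,\qquad h=\pm2y_1\xi_2\pm y_2\xi_1,$$
with the degrees of the $y_a$ determined by $|\Theta'|=m$. We have
$$\{\Theta,\Theta'\}=\xi_1(\pm2y_1\xi_2\pm y_2\xi_1),\qquad \half\{\Theta',\Theta'\}'=\pm\xi_1h.$$
Choose the signs in $h$ so that (\ref{classical}) holds.

Here $s=(\xi_1^*,\xi_2^*,\xi_1)$. After changing the signs of $\sigma_1,\sigma_2$ if necessary, $\dot\xi_a=\sigma_a$ for $a=1,2$. By (\ref{HJ}) the equation becomes
\be dG+\la\big(2\xi_1\sigma_1\xi_2+\xi_1^2\sigma_2\big)+\tfrac14\la^3\kappa(\nu)\,\sigma_1^2\sigma_2=0,\qquad \xi_1=\pm\frac{\dd G}{\dd\sigma_3}. \label{HJ example}\ee
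The variables $\sigma_1,\sigma_2,\sigma_3,\xi_2$ of $G$ have degrees $r+1-c$, $m+1-2r$, $m-r$, $n-2r$. Only monomials of degree between $0$ and $m$ can occur in $G$. As $r$ is large, up to terms of order four in the variables,
$$G=G_0\pm\alpha\,\sigma_1\sigma_3+\beta_1\,\sigma_1^2\xi_2+\beta_2\,\sigma_1^2\sigma_2,$$
with coefficients in $\Omega^\bullet(\gamma)[[\la,\hbar]]$. We choose the sign so that $\xi_1=\alpha\sigma_1$ up to terms of order three. The cubic terms of (\ref{HJ example}) give
$$d\beta_1+2\la\alpha=0,\qquad d\beta_2+\la\alpha^2+\tfrac14\la^3\kappa(\nu)=0.$$
By the first equation $\alpha$ is exact, hence so is $\alpha^2$. By the second $\kappa(\nu)$ is exact, a contradiction.
\end{proof}

\section{Final remarks}

The classical pre-observable of \cite{Mn} exists on every submanifold. Its quantization sees the topology of the submanifold, and does so through exactly two characteristic classes. For a given Hamiltonian $Q$-bundle, theorem \ref{thm: anomaly} reduces the question to an equation on the target. Theorem \ref{thm: criterion} says for which embeddings that equation can always be solved.

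All our statements are perturbative. The following questions are not treated here.
\begin{itemize}
\item For a curved target, remark \ref{rem: curved} gives a flat family of effective actions over the frame bundle. We have not descended this family to the target, nor expanded around non-constant classical solutions.
\item For immersed or intersecting submanifolds, further strata should give anomalies on the loci of multiple points. Manifolds with boundary also require a separate analysis.
\item It remains to compute the invariants of theorem \ref{thm: isotopy} for particular bundles, and to find out which embeddings they distinguish.
\end{itemize}

\end{document}
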